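\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newcommand{\inv}{^{-1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\id}{\operatorname{id}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Vuorinen's question in dimension four]{A four-dimensional counterexample to a question of Vuorinen}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
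  We construct a noninjective proper branched covering with compact branch set from the Euclidean $4$-ball onto a domain in $\R^4$. This answers a question of Vuorinen in the negative, in the only dimension where it remained open. The mapping has degree $120$, and we show that every counterexample has this degree.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

A \emph{branched covering} is a continuous, open and discrete mapping $f$. The points at which it fails to be a local homeomorphism form its \emph{branch set} $B_f$. In the plane, $z \mapsto z^2$ is a proper branched covering of the unit disc which branches at a single point. The analogous winding maps in higher dimensions branch all the way to the boundary of the ball, and in 1979 Vuorinen asked whether this is unavoidable; see \cite[Remarks 3.7]{Vuorinen79} and \cite[p.~193, (4)]{Vuorinen88}.
\begin{quote}
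  Let $n \geq 3$. Must a proper branched covering of $B^n$ onto a domain in $\R^n$ be injective if its branch set is compact?
\end{quote}

Kauranen, Luisto and Tengvall \cite{KLT} showed that the answer is positive if $n = 3$ or $B_f = \emptyset$. Recently Zhong \cite{Zhong} obtained a positive answer for all $n \geq 5$, and for quasiregular mappings when $n = 4$. He left open the question as originally posed in dimension four. Our main result is that there the answer is negative. We write $N(f)$ for the largest number of points in a fiber of $f$.

\begin{theorem}\label{thm:Counterexample}
  There exists a proper branched covering $f \colon B^4 \to f(B^4) \subset \R^4$ such that $B_f$ is compact and $N(f) = 120$.
\end{theorem}

Together with \cite{KLT} and \cite{Zhong} this settles Vuorinen's question: for $n \geq 3$ the answer is positive if and only if $n \neq 4$. The image of our mapping is the interior of Freedman's contractible $4$-manifold bounded by the Poincar\'e homology sphere $P$, and near $\partial B^4$ the mapping is the product of the universal covering $\bS^3 \to P$ with an interval. Our second theorem shows that the main features of this example are forced, even if the target is allowed to be any manifold.

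\begin{theorem}\label{thm:Degree}
  Let $f \colon B^4 \to Y$ be a proper branched covering onto a $4$-manifold, and suppose that $B_f$ is compact and $f$ is not a homeomorphism. Then $Y$ is contractible, $N(f) = 120$, and outside a compact set $f$ is a regular covering whose group is the binary icosahedral group $\SL_2(\bF_5)$.
\end{theorem}

The proof of Theorem \ref{thm:Degree} builds on Zhong's analysis of the covering at infinity. The Poincar\'e sphere also appears in his treatment of quasiregular mappings, where bounded distortion is used first to compactify the image and then to exclude this case by a theorem of Donaldson and Sullivan. By his result, the mapping in Theorem \ref{thm:Counterexample} cannot be quasiregular.

Our example extends to a branched covering of $\R^4$ into $\R^4$ for which $B^4$ is a normal domain with no branch points on its boundary. Hence it also gives a negative answer in dimension four to \cite[Open problem 9.18]{Vuorinen88}, which asks whether a branched covering is injective on every such ball.

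We deduce Theorem \ref{thm:Counterexample} from the following general existence theorem. The manifolds in it need not be smoothable, and their boundaries may be empty.

\begin{theorem}\label{thm:Deformation}
  Let $X$ and $Y$ be compact connected oriented topological $4$-manifolds, and let $g \colon (X,\partial X) \to (Y,\partial Y)$ be a map of degree $d \geq 4$. Suppose that $g_* \colon \pi_1(X) \to \pi_1(Y)$ is surjective and that $g|_{\partial X} \colon \partial X \to \partial Y$ is an orientation-preserving covering map. Then $g$ is homotopic relative to $\partial X$ to a branched covering.
\end{theorem}

This is a four-dimensional counterpart of Edmonds' theorem \cite{Edmonds} on $\pi_1$-surjective maps of degree at least three between closed orientable $3$-manifolds. The closest earlier results in dimension four are those of Piergallini and Zuddas, whose targets include punctured spheres \cite{PZ19} and connected sums of certain basic $4$-manifolds \cite{PZ21},\footnote{The coverings of \cite{PZ21} include $\mathbb T^4 \to \#^3(\bS^2 \times \bS^2)$. Thus \cite{PZ21}, and likewise Theorem \ref{thm:Deformation}, contradicts the earlier nonexistence statement in \cite{PankkaSouto}.} and of Bais, Piergallini and Zuddas for closed targets with a restricted handle decomposition (see the account in \cite[Section 1.2]{Zhong}). As in \cite{PZ21}, we build the covering over a part of the target and let the extension theorem of \cite{PZ19} absorb the rest of the source. To do this for an arbitrary target we first deform $g$ to a trivial covering over a small set whose complement is smoothable. We then remove the handles of that complement in turn, each time deforming $g$ so that the pre-images of their cocores are connected enough for the extension theorems in lower dimensions to apply.

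\section{Preliminaries}
\label{sec:Preli}

\subsection{Notation}

The open and closed unit balls of $\R^k$ are $B^k$ and $D^k$, and $\bS^{k-1} = \partial D^k$. Manifolds are topological unless stated otherwise, and $M^\circ = M \setminus \partial M$. Homology and cohomology have integer coefficients. In dimensions at most three, PL and smooth structures exist and are unique up to isotopy; see e.g.\ \cite{Moise}. Since an isotopy of the boundary can be absorbed in a collar, we pass freely between the three categories in these dimensions.

\subsection{Branched coverings and simple coverings}

A mapping $f \colon X \to Y$ is \emph{proper} if compact subsets of $Y$ have compact pre-images. For a branched covering between manifolds with boundary we always require that $f\inv(\partial Y) = \partial X$. A proper branched covering between connected oriented $n$-manifolds without boundary is surjective, has degree $\pm N(f)$, and is an $N(f)$-sheeted covering over the complement of $f(B_f)$; see \cite{Vaisala}.

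We assemble branched coverings by means of the following observation.

\begin{lemma}\label{lemma:Pasting}
  Let $f \colon X \to Y$ be continuous and let $\{Y_i\}$ be a locally finite closed cover of $Y$. If each restriction $f\inv(Y_i) \to Y_i$ is open and finite-to-one, then so is $f$.
\end{lemma}
\begin{proof}
  The fibers are clearly finite. If $V$ is a neighborhood of $x$, then $f(V)$ contains a relative neighborhood of $f(x)$ in every $Y_i$ which contains $f(x)$. The union of these is a neighborhood of $f(x)$ in $Y$.
\end{proof}

Let $M$ and $M'$ be compact oriented manifolds of dimension $k \leq 3$. A \emph{simple $d$-covering} $M \to M'$ is an orientation-preserving branched covering, PL for some triangulations, which has degree $d$ over each component of $M'$ and at least $d-1$ points in each fiber. For $k \leq 1$ it is an ordinary covering. Near a branch point it is equivalent to $z \mapsto z^2$ if $k=2$, and to $(z,t) \mapsto (z^2,t)$ if $k = 3$, where $z \in \bC$.

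\begin{proposition}\label{prop:LowDim}
  Let $F$ be a compact connected oriented $k$-manifold and let $c \colon \partial F \to \bS^{k-1}$ be a simple $d$-covering, $d \geq 3$. If $k = 2$, or if $k = 3$ and $\partial F$ is connected, then $c$ extends to a simple $d$-covering $F \to D^k$.
\end{proposition}
\begin{proof}
  The case $k = 3$ is due to Berstein and Edmonds \cite[Section 6]{BersteinEdmonds}. The case $k = 2$ goes back to Hurwitz. Let $F$ have genus $\gamma$ and $b$ boundary circles. The monodromy of $c$ has $b$ cycles, so it is a product of $d-b$ transpositions. Append $b-1$ pairs of equal transpositions which join these cycles, and $\gamma$ further pairs of equal transpositions. The simple covering of $D^2$ with these monodromies is connected, has Euler characteristic $2-2\gamma-b$, and restricts to a copy of $c$. By the classification of surfaces, the identification of its boundary with $\partial F$ extends to a homeomorphism onto $F$.
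\end{proof}

A simple covering of $\bS^3$ is \emph{ribbon fillable} if it is the boundary of a simple covering of $D^4$, by some $4$-manifold, branched over a ribbon surface; see \cite{PZ19}. We need this notion only to connect the three statements below. A \emph{Montesinos move} is one of the two local modifications $M_1$, $M_2$ of a simple covering of $\bS^3$ described in \cite{BP04}. It changes the covering only over a $3$-ball $Q$. Both before and after the move, the branch link meets $Q$ in a trivial tangle of two arcs whose monodromies are distinct transpositions, and so the pre-image of $Q$ is a disjoint union of $3$-balls.

\begin{proposition}\label{prop:Ribbon}
  Let $d \geq 4$ and let $M$ be a closed connected oriented $3$-manifold.
  \begin{enumerate}[(a)]
  \item There is a ribbon fillable simple $d$-covering $M \to \bS^3$.
  \item Every simple $d$-covering $M \to \bS^3$ can be made ribbon fillable by finitely many isotopies of $\bS^3$ and Montesinos moves.
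  \item Let $W$ be a compact connected oriented PL $4$-manifold with $m \geq 1$ boundary components, and let $W'$ be $\bS^4$ with the interiors of $m$ disjoint standard balls removed. Every map $\partial W \to \partial W'$ which takes the components onto distinct components by ribbon fillable simple $d$-coverings extends to a branched covering $W \to W'$.
  \end{enumerate}
\end{proposition}

Part (a) follows from Montesinos' theorem \cite{Montesinos}, applied to a $2$-handlebody bounded by $M$, by stabilizing from degree $3$ to degree $d$. Part (b) is due to Bobtcheva and Piergallini; see \cite[Theorem 3 and the paragraph following it]{BP04} and \cite{BP12}. Part (c) is the extension theorem of Piergallini and Zuddas \cite[Theorem 1.2]{PZ19}. We use it only for $W' = D^4$ and $W' = \bS^3 \times [0,1]$.

\subsection{Topological $4$-manifolds and coverings of the ball}

We need the following theorems of Freedman \cite[Theorems 1.4$'$ and 1.6]{Freedman} and Quinn \cite{Quinn}; for the last one see also \cite[Chapter 8]{FreedmanQuinn}.

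\begin{proposition}\label{prop:FreedmanQuinn}
  \leavevmode
  \begin{enumerate}[(a)]
  \item Every integral homology $3$-sphere bounds a compact contractible $4$-manifold.
  \item A closed simply connected $4$-manifold with the homology of $\bS^4$ is homeomorphic to $\bS^4$.
  \item If $W$ is a compact connected $4$-manifold and $v \in W^\circ$, then $W \setminus \{v\}$ has a smooth structure which extends any given one on $\partial W$.
  \end{enumerate}
\end{proposition}

\begin{lemma}\label{lemma:SmallNeighborhood}
  Let $W \setminus \{v\}$ be smoothed as in Proposition \ref{prop:FreedmanQuinn}(c). Then $v$ has arbitrarily small compact connected neighborhoods $Z \subset W^\circ$ bounded by a connected smooth hypersurface. The manifold $W \setminus Z^\circ$ is connected.
\end{lemma}
\begin{proof}
  Let $O$ be a small neighborhood of $v$ homeomorphic to $\R^4$. Take a smooth function on $O \setminus \{v\}$ which is $0$ near $v$ and $1$ outside a compact subset of $O$. A regular level set between these values is a closed hypersurface which separates $v$ from infinity in $O$. Counting intersections with a path modulo two, we see that one of its components does so too. Let $Z$ be the compact region in $O$ bounded by this component. The last claim holds because $W$ and $\partial Z$ are connected.
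\end{proof}

The next proposition combines these results. Compactifying an infinite sequence of coverings at one point is an idea from \cite{PZ19}, where it is applied to closed manifolds, and coning off Montesinos moves is an idea from \cite{Piergallini}.

\begin{proposition}\label{prop:Filling}
  Let $W$ be a compact connected oriented $4$-manifold with connected boundary. Every simple $d$-covering $c \colon \partial W \to \bS^3$ with $d \geq 4$ extends to a branched covering $W \to D^4$.
\end{proposition}
\begin{proof}
  Write $M = \partial W$ and $I = [0,1]$. Suppose that $c_1$ arises from $c_0 \colon M \to \bS^3$ by a Montesinos move in $Q$. The two covering spaces agree over $\bS^3 \setminus Q^\circ$, and this identification extends over the remaining $3$-balls. So we may regard $c_1$ as a map on $M$ which agrees with $c_0$ outside these balls. Define $M \times I \to \bS^3 \times I$ to be $c_0$ and $c_1$ on the two ends and $c_0 \times \id$ over $(\bS^3 \setminus Q^\circ) \times I$. For each component $Q'$ of $c_0\inv(Q)$ this gives a branched covering of $3$-spheres $\partial(Q' \times I) \to \partial(Q \times I)$, which we extend by coning. By Lemma \ref{lemma:Pasting} the result is a branched covering. An isotopy $h_t$ of $\bS^3$ likewise gives the branched covering $(x,t) \mapsto (h_t(c_0(x)),t)$. Placing finitely many such maps in a collar of $\partial W$, we may assume by Proposition \ref{prop:Ribbon}(b) that $c$ is ribbon fillable.

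  Smooth $W$ away from a point $v \in W^\circ$. Put $Z_0 = W$ and choose a neighborhood basis $Z_1, Z_2, \ldots$ at $v$ as in Lemma \ref{lemma:SmallNeighborhood}, with $Z_{j+1} \subset Z_j^\circ$. For $j \geq 1$ choose a ribbon fillable simple $d$-covering $\partial Z_j \to 2^{-j}\bS^3$, and for $j = 0$ use $c$. Each $Z_j \setminus Z_{j+1}^\circ$ is a compact connected smooth manifold with two boundary components. By Proposition \ref{prop:Ribbon}(c) the chosen maps extend to branched coverings
  \[
    Z_j \setminus Z_{j+1}^\circ \to \{ x \in \R^4 : 2^{-j-1} \leq \abs{x} \leq 2^{-j} \}.
  \]
  Their union is a branched covering $W \setminus \{v\} \to D^4 \setminus \{0\}$. Send $v$ to $0$. The extended map is finite-to-one, and it is continuous and open at $v$ since it takes $Z_j$ onto $2^{-j}D^4$.
\end{proof}

\section{Main Theorems}
\label{sec:Main}

We first prove Theorem \ref{thm:Deformation}, then construct the counterexample, and finally prove Theorem \ref{thm:Degree}.

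\subsection{Deformation to a branched covering}

Throughout this subsection $d \geq 4$, and $g \colon (A,\partial A) \to (U,\partial U)$ is a map of degree $d$ between compact connected oriented $4$-manifolds whose boundary restriction $c$ is a simple $d$-covering. We call $g$ \emph{realizable} if it is homotopic relative to $\partial A$ to a branched covering. We will simplify $U$ by cutting it along discs.

\begin{definition}\label{def:DiscSystem}
  Let $0 \leq k \leq 3$. A \emph{system of $k$-discs} consists of finitely many disjoint open sets $H_i \subset U$, with identifications $H_i = D^k \times \R^{4-k}$ under which $H_i \cap \partial U = \partial D^k \times \R^{4-k}$. We write $C_i = D^k \times \{0\}$ and $C = \bigcup_i C_i$. If $k \geq 1$, we require that $U$ and the identifications be smooth, and that for some smooth structure on $\partial A$ there be smooth product decompositions
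  \begin{equation}\label{eq:BoundaryProduct}
    c\inv(H_i) = S_i \times \R^{4-k}
    \quad\text{in which}\quad
    c = c_i \times \id,
  \end{equation}
  where $c_i \colon S_i \to \partial D^k$.
\end{definition}

Given such a system, fix $v \in A^\circ$ and extend the smooth structure of $\partial A$ to $A \setminus \{v\}$. This structure is chosen anew for each system. Put
\[
  F_i = g\inv(C_i), \qquad F = \bigcup\nolimits_i F_i,
\]
and let $\psi_i \colon g\inv(H_i) \to \R^{4-k}$ be the second component of $g$. We say that $g$ is \emph{transverse} if $g\inv(\partial U) = \partial A$, $v \notin F$, and each $\psi_i$ is a smooth submersion near $F_i$. Then $F_i$ is a compact smooth $k$-manifold with boundary $S_i$ and trivialized normal bundle.

We can always make $g$ transverse by a homotopy relative to $\partial A$. First arrange that $g\inv(\partial U) = \partial A$ and that $g = c \times \id$ in collars, where the collar of $\partial A$ is smooth and the collar lines of $\partial U$ have constant $\R^{4-k}$-coordinate near $C$. Then $\psi_i$ is a smooth submersion near $S_i$. Next move $g(v)$ off $C$. Finally, perturb the maps $\psi_i$ in an arbitrarily small neighborhood of $F$, and away from $\partial A$, using smooth approximation and Sard's theorem.

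Our first lemma performs surgery on $F_i$ along an arc. The device is classical, compare \cite{Epstein} for $k = 0$ and the binding ties of \cite{Stallings} for $k=3$. We include a proof since it is important that no other pre-images of $C$ are created.

\begin{lemma}\label{lemma:Tubing}
  Let $g$ be transverse and let $\alpha \colon [-1,1] \to A^\circ \setminus \{v\}$ be a smooth embedded arc which meets $F$ exactly in its endpoints $x_\pm = \alpha(\pm 1) \in F_i$. Suppose that for some unit vector $e \in \R^{4-k}$ and some $s_0 \in (0,1)$,
  \begin{enumerate}[(i)]
  \item $\psi_i(\alpha(s)) = (1-s^2)e$ for $s_0 \leq \abs{s} \leq 1$, and
  \item the path $g \circ \alpha|_{[-s_0,s_0]}$ is homotopic in $U \setminus C$, with fixed endpoints, to a path in $B^k \times (0,\infty)e \subset H_i$.
  \end{enumerate}
  If $k = 0$, suppose also that $g$ has opposite local degrees at $x_-$ and $x_+$.

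  Then a homotopy supported in any given neighborhood of $\alpha$ changes $g$ to a transverse map and has the following effect on $F$. If $k = 0$, the points $x_\pm$ are deleted. If $k \geq 1$, two small open $k$-discs about $x_\pm$ are removed from $F_i$ and their boundaries are joined by a tube $\bS^{k-1} \times [-1,1]$.
\end{lemma}
\begin{proof}
  We may assume that $e$ is the first basis vector. Consider the model map
  \[
    \psi(u,s,w) = (1-s^2,w), \qquad (u,s,w) \in \R^k \times \R \times \R^{3-k}.
  \]
  Since $\psi_i$ is a submersion at $x_\pm$, condition (i) gives charts at these points in which $\psi_i = \psi$ and $\alpha(s) = (0,s,0)$. We may assume that the two charts determine the same orientation of $A$. For $k \geq 1$ this is achieved by reflecting a $u$-coordinate in one of them, and for $k = 0$ it follows from the assumption on the local degrees. The normal framings of $\alpha$ given by the charts therefore extend along $\alpha$. By the tubular neighborhood theorem we obtain coordinates $(u,s,w)$ near the whole arc such that $\alpha(s) = (0,s,0)$, and $\psi_i = \psi$ near $x_\pm$.

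  Push the homotopy in (ii) into $U^\circ \setminus C$, and extend it to a homotopy of $g \colon A^\circ \setminus F \to U^\circ \setminus C$ which is stationary on the rest of $\alpha$ and has compact support near $\alpha([-s_0,s_0])$. This does not change $F$. Afterwards $g$ maps a neighborhood of $\alpha$ into $H_i$, and the first coordinates of both $\psi_i$ and $\psi$ are positive on $\alpha((-1,1))$. Interpolate linearly from $\psi_i$ to $\psi$ with a cutoff function which is supported where both first coordinates are positive and equals $1$ near a sufficiently long compact subarc. Again $F$ is unchanged, and now $\psi_i = \psi$ on a box
  \[
    \{ \abs{u} < \tau,\ \abs{s} < 1+\tau,\ \abs{w} < \tau \}.
  \]

  Let $\theta(s,w) \geq 0$ be a smooth function which equals $1$ near $[-1,1] \times \{0\}$. Let $\beta(u) \geq 0$ be a smooth radial function, nonincreasing in $\abs{u}$, with $\beta(0) = 2$ and with $1$ as a regular value. Choose them so that $\beta\theta$ has compact support in the box, and deform $\psi_i$ linearly to
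  \[
    (u,s,w) \mapsto \bigl(1 - s^2 - \beta(u)\theta(s,w),\, w\bigr).
  \]
  In the box the new zero set is $\{ w = 0,\ s^2 + \beta(u) = 1 \}$, and it consists of regular points. It is empty if $k = 0$. If $k \geq 1$, it consists of two copies of $\{\beta \leq 1\}$ glued along the sphere $\{\beta = 1\}$, as claimed.
\end{proof}

\begin{lemma}\label{lemma:Connecting}
  Suppose that $k \leq 2$ and that $g_* \colon \pi_1(A) \to \pi_1(U)$ is surjective. Then $g$ is homotopic relative to $\partial A$ to a transverse map for which $A \setminus F$ is connected, the homomorphism
  \begin{equation}\label{eq:Surjective}
    g_* \colon \pi_1(A \setminus F) \to \pi_1(U \setminus C)
  \end{equation}
  is surjective, and each $F_i$
  \begin{enumerate}[(a)]
  \item consists of $d$ points of local degree $+1$ if $k = 0$,
  \item consists of $d$ arcs if $k = 1$,
  \item is connected if $k = 2$.
  \end{enumerate}
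\end{lemma}
\begin{proof}
  Start with a transverse map and a base point $x_0 \in A^\circ \setminus (F \cup \{v\})$. Choose finitely many loops $\gamma_j$ in $U^\circ \setminus C$ which generate $\pi_1(U \setminus C, g(x_0))$. By assumption there are loops $\lambda_j$ at $x_0$ such that $g \circ \lambda_j$ is homotopic to $\gamma_j$ in $U^\circ$. By general position they may be taken to form an embedded piecewise smooth wedge of circles $L \subset A^\circ \setminus \{v\}$. After a homotopy supported near $L$ we have $g \circ \lambda_j = \gamma_j$. Now $g(L)$ misses $C$, so we can make $g$ transverse again without changing it on $L$. The set $A \setminus F$ is connected since $F$ has codimension at least two, and \eqref{eq:Surjective} is surjective as long as $g|_L$ is left unchanged.

  Let $x_\pm$ be distinct points of $F_i \setminus \partial A$ and fix a unit vector $e$. Since $\psi_i$ is a submersion, there are short arcs at $x_\pm$ as in condition (i) of Lemma \ref{lemma:Tubing}. Join their free ends by a path in $A \setminus F$. By the surjectivity of \eqref{eq:Surjective} we may compose this path with a loop so that (ii) holds. By general position the resulting path may be taken to be a smooth embedded arc in $A^\circ$ which misses $L$ and $v$. Thus Lemma \ref{lemma:Tubing} applies to any two such points, of opposite local degrees if $k = 0$, and leaves $g|_L$ unchanged. In particular it can be applied repeatedly.

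  If $k = 0$, the local degrees on $F_i$ add up to $d$, and we cancel pairs until no negative point is left. If $k = 1$, then $F_i$ has $2d$ boundary points, so it consists of $d$ arcs and some circles. Surgery between a circle and an arc merges them into one arc. If $k = 2$, surgery between two components replaces them by their connected sum.
\end{proof}

We next describe the cutting. Let $k \geq 1$ and let $g$ be transverse. Orient $D^k$ and $F_i$ so that their products with $\R^{4-k}$ carry the orientations of $U$ and $A$. Then $c_i \colon \partial F_i \to \partial D^k$ is a simple $d$-covering. For small $\varepsilon > 0$ put
\[
  U' = U \setminus \bigcup\nolimits_i \bigl(D^k \times \varepsilon B^{4-k}\bigr), \qquad A' = g\inv(U'),
\]
where the $i$th product is taken in $H_i$. Over a neighborhood of the origin $\psi_i$ is a proper submersion, and so is its restriction to $\partial A$. By Ehresmann's theorem there is an identification
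\[
  g\inv\bigl(D^k \times \varepsilon D^{4-k}\bigr) = F_i \times \varepsilon D^{4-k}
\]
which extends \eqref{eq:BoundaryProduct} and in which $\psi_i$ is the projection. In particular $A'$ and $U'$ are compact $4$-manifolds, and they are deformation retracts of $A \setminus F$ and $U \setminus C$.

\begin{lemma}\label{lemma:Cutting}
  Suppose that $A \setminus F$ is connected and that each $c_i$ extends to a simple $d$-covering $\varphi_i \colon F_i \to D^k$. Then $g|_{A'} \colon A' \to U'$ is homotopic to a map $g'$ whose boundary restriction is the simple $d$-covering given by $c$ on $A' \cap \partial A$ and by $\varphi_i \times \id$ on $F_i \times \varepsilon\bS^{3-k}$. If $g'$ is realizable, then so is $g$.
\end{lemma}
\begin{proof}
  On $F_i \times \varepsilon D^{4-k}$ we have $g(x,t) = (a_i(x,t),t)$, where $a_i(x,t) = c_i(x)$ for $x \in \partial F_i$. Deform $a_i(x,t)$ linearly to $\varphi_i(x)$. This homotopy is stationary on $\partial A$, and it keeps the image of $F_i \times \varepsilon\bS^{3-k}$ in $\partial U'$. Together with the constant homotopy on $A' \cap \partial A$ it defines a homotopy on $\partial A'$, which we extend to a homotopy of maps $A' \to U'$. Let $g'$ be the final map. Then $g$ is homotopic relative to $\partial A$ to the union of $g'$ and the maps $\varphi_i \times \id$. If $g'$ is deformed relative to $\partial A'$ to a branched covering, this union becomes a branched covering by Lemma \ref{lemma:Pasting}.
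\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Deformation}]
  We replace $g \colon X \to Y$ successively by maps $g_m \colon A_m \to U_m$, $m = 3,2,1,0$, where $U_m$ is a smooth handlebody with handles of index at most $m$. At each step the realizability of the new map implies that of the previous one.

  \medskip\noindent\emph{Step 1: Passing to a smooth target.}
  Apply Lemma \ref{lemma:Connecting} with $k = 0$ to a single chart centered at a point $y \in Y^\circ$. Then $g\inv(y)$ consists of $d$ points, at which $g$ is an orientation-preserving local homeomorphism. Since $X$ is compact, $g$ is a trivial $d$-sheeted covering over a neighborhood of a small closed coordinate ball $D$ about $y$.

  Give $Y \setminus \{y\}$ a smooth structure, which need not be related to the chart, and choose a neighborhood $Z \subset D^\circ$ of $y$ by Lemma \ref{lemma:SmallNeighborhood}. Put
  \[
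    U_3 = Y \setminus Z^\circ, \qquad A_3 = g\inv(U_3), \qquad g_3 = g|_{A_3}.
  \]
  Then $U_3$ is a compact connected smooth manifold with nonempty boundary. The manifold $A_3$ is obtained from $X$ by removing $d$ copies of $Z^\circ$, so it is connected because $\partial Z$ is. The boundary restriction of $g_3$ is an unbranched orientation-preserving $d$-sheeted covering.

  Take the base point on $\partial D$. By van Kampen's theorem $\pi_1(U_3)$ is generated by loops in $Y \setminus D^\circ$ and loops in $D \setminus Z^\circ$. The former lie in the image of $\pi_1(A_3)$ by the surjectivity of \eqref{eq:Surjective}, and the latter lift to a sheet over $D$. So $g_3$ is $\pi_1$-surjective. If $g_3$ is realizable, then so is $g$ by Lemma \ref{lemma:Pasting}.

  \medskip\noindent\emph{Step 2: Removing the $3$-handles.}
  Choose a handle decomposition of $U_3$ with one $0$-handle and no $4$-handles. Adding a cancelling pair if necessary, we assume that it has at least one $2$-handle. The cocores of the $3$-handles form a system of $1$-discs; condition \eqref{eq:BoundaryProduct} holds for the smooth structure lifted by the boundary covering. By Lemma \ref{lemma:Connecting} we may assume that each $F_i$ consists of $d$ arcs. Since $c_i$ preserves orientation, the two ends of each arc lie over different ends of $D^1$. Hence $c_i$ extends to a trivial covering $F_i \to D^1$.

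  Lemma \ref{lemma:Cutting} yields a map $g_2 \colon A_2 \to U_2$, where $U_2$ is identified with the union of the handles of index at most two. Its boundary restriction is still unbranched, and it is $\pi_1$-surjective by \eqref{eq:Surjective}.

  \medskip\noindent\emph{Step 3: Removing the $2$-handles.}
  In the same way the cocores of the $2$-handles form a system of $2$-discs in $U_2$. By Lemma \ref{lemma:Connecting} we may assume that the surfaces $F_i$ are connected, and Proposition \ref{prop:LowDim} provides the coverings $\varphi_i \colon F_i \to D^2$. Lemma \ref{lemma:Cutting} yields a map $g_1 \colon A_1 \to U_1$. After its corners are rounded, $U_1$ is a $4$-ball with $1$-handles attached.

  Let $c$ now denote the boundary restriction of $g_1$. Its branch values form a smooth link $\Lambda \subset \partial U_1$, which consists of the circles $\{z\} \times \varepsilon\bS^1$ with $z$ a branch value of some $\varphi_i$. Let $\delta \subset B^2$ be a closed round disc whose interior contains all branch values of $\varphi_1$. Then $\varphi_1\inv(\delta)$ is $F_1$ with a collar removed, so it is connected. For an arc $J \subset \varepsilon\bS^1$ we thus obtain a cylinder $\delta \times J \subset \partial U_1$ such that
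  \begin{equation}\label{eq:Slices}
    c\inv(\delta \times \{t\}) \text{ is connected for every } t \in J.
  \end{equation}
  We call the discs $\delta \times \{t\}$ \emph{slices}.

  \medskip\noindent\emph{Step 4: Removing the $1$-handles.}
  Let $C_i$ be the cocores of the $1$-handles of $U_1$. The complement of the $2$-spheres $\partial C_i$ in $\partial U_1$ is connected, so some embedded arc crosses each of them exactly once and transversally. A thin cylinder around this arc meets each sphere in one cross-section. By the disc theorem, an isotopy of $\partial U_1$ carries this cylinder onto $\delta \times J$ and its cross-sections onto slices. Extend the isotopy over $U_1$ and replace the $C_i$ by their images. Now each $\partial C_i$ meets $\delta \times J$ in exactly one slice.

  After a small further isotopy away from $\delta \times J$ the spheres are transverse to $\Lambda$. Choose product neighborhoods $H_i = D^3 \times \R$ of the $C_i$ in which $\Lambda$ consists of lines $\{z\} \times \R$. Then $c$ is a product over $H_i \cap \partial U_1$. Lifting the smooth structure of $\partial U_1$ by means of a tubular neighborhood of $\Lambda$ which respects these products, we get a system of $3$-discs.

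  Every component of $S_i = c\inv(\partial C_i)$ maps onto $\partial C_i$, and so it meets the pre-image of the slice in $\partial C_i$. By \eqref{eq:Slices}, $S_i$ is connected. The connected set $\partial U_1 \setminus C$ also contains a slice, so for the same reason $\partial A_1 \setminus \bigcup_i S_i$ is connected.

  Make $g_1$ transverse. Let $M_i$ be the component of $F_i$ which contains $S_i$, and let $R$ be the component of $A_1 \setminus F$ which contains $\partial A_1 \setminus \bigcup_i S_i$. Every component of $F_i$ has two sides, distinguished by the sign of $\psi_i$. Both sides of $M_i$ lie in $R$, since they meet $\partial A_1$. Suppose that $F \neq \bigcup_i M_i$. Then some component $M \neq M_i$ of some $F_i$ has a side in $R$, for otherwise $R \cup \bigcup_i M_i$ would be a proper open and closed subset of $A_1$. Let $e \in \{\pm 1\}$ be the sign of that side. Join $M$ to $M_i$ by an arc through $R$ which approaches both from the side $e$. It can be parametrized to satisfy condition (i) of Lemma \ref{lemma:Tubing}, and (ii) holds because $U_1 \setminus C$ is simply connected. The lemma then reduces the number of components of $F$ by one.

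  After finitely many repetitions $F_i = M_i$ for all $i$. Then $R \cup F$ is open and closed, so $A_1 \setminus F = R$ is connected. Each $F_i$ is a connected $3$-manifold with connected boundary. Proposition \ref{prop:LowDim} and Lemma \ref{lemma:Cutting} therefore yield a map $g_0 \colon A_0 \to U_0$, where $A_0$ is connected and $U_0$ is identified with $D^4$.

  \medskip\noindent\emph{Step 5: Filling in the ball.}
  The boundary restriction of $g_0$ is a simple $d$-covering of $\bS^3$. If the last cut is thin enough, $\partial U_0$ still contains a slice, and so $\partial A_0$ is connected by \eqref{eq:Slices}. By Proposition \ref{prop:Filling} the boundary restriction extends to a branched covering $A_0 \to D^4$. Since $D^4$ is convex, this extension is homotopic to $g_0$ relative to $\partial A_0$. Thus $g_0$ is realizable, and hence so is $g$.
\end{proof}

\subsection{The counterexample in dimension four}

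Let $P = \bS^3/\SL_2(\bF_5)$ be the Poincar\'e homology sphere and let $p \colon \bS^3 \to P$ be its universal covering, which has $120$ sheets.

\begin{proof}[Proof of Theorem \ref{thm:Counterexample}]
  By Proposition \ref{prop:FreedmanQuinn}(a) there is a compact contractible $4$-manifold $\Delta$ with $\partial\Delta = P$. Orient it so that $p$ preserves orientation. Since $\Delta$ is contractible, $p$ extends to a map $D^4 \to \Delta$. This map has degree $120$ and is trivially $\pi_1$-surjective. By Theorem \ref{thm:Deformation} there is a branched covering $h \colon D^4 \to \Delta$ with $h|_{\bS^3} = p$.

  By the theorems of van Kampen and Mayer--Vietoris, the double $\Delta \cup_P \Delta$ is a simply connected homology $4$-sphere. By Proposition \ref{prop:FreedmanQuinn}(b) it is homeomorphic to $\bS^4$. The union of the first copy of $\Delta$ and an open collar of $P$ in the second copy is a proper open subset of the double. We may therefore regard
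  \[
    \Omega = \Delta \cup_P \bigl(P \times [\tfrac12,\infty)\bigr)
  \]
  as a domain in $\R^4$. Define $\hat f \colon \R^4 \to \Omega$ by
  \[
    \hat f(x) =
    \begin{cases}
      h(2x), & \abs{x} \leq \tfrac12, \\
      \bigl(p(x/\abs{x}), \abs{x}\bigr), & \abs{x} \geq \tfrac12.
    \end{cases}
  \]
  This mapping is proper, and it is a branched covering by Lemma \ref{lemma:Pasting}. Outside $\frac12 D^4$ it is a $120$-sheeted covering map, so its branch set is a closed subset of $\frac12 D^4$. Finally, $B^4$ is the full pre-image of the domain $\Delta \cup_P (P \times [\frac12,1))$. Hence $f = \hat f|_{B^4}$ is a proper branched covering onto this domain, $B_f$ is compact, and $N(f) = 120$.
\end{proof}

\begin{remark}
  We have $\hat f(\partial B^4) = P \times \{1\} = \partial \hat f(B^4)$. Thus $B^4$ is a normal domain of $\hat f$ whose boundary misses the branch set, as was claimed in the introduction.
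\end{remark}

\subsection{The degree of a counterexample}

For a manifold $Y$ without boundary let $H^q_\infty(Y) = \varinjlim H^q(Y \setminus K)$, where $K$ runs over the compact subsets of $Y$. The sequences of the pairs $(Y, Y \setminus K)$ give the exact sequence
\begin{equation}\label{eq:Infinity}
  \cdots \to H^q_c(Y) \to H^q(Y) \to H^q_\infty(Y) \to H^{q+1}_c(Y) \to \cdots.
\end{equation}
The following lemma is essentially contained in \cite[Sections 3 and 4]{Zhong}, where the target is a Euclidean domain. We give the argument to show that this assumption is not needed.

\begin{lemma}\label{lemma:End}
  Let $n \geq 3$ and let $f \colon B^n \to Y$ be a proper branched covering onto an orientable $n$-manifold, with $B_f$ compact. Then outside a compact set $f$ is a regular covering with a group $G$ of order $N(f)$, and
  \begin{enumerate}[(a)]
  \item $H^q_\infty(Y) \cong H^q(G)$ for $q \leq n-2$,
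  \item $H^q(\Gamma) \cong H^{q+n}(\Gamma)$ for all subgroups $\Gamma \subset G$ and all $q \geq 1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Exhaust $Y$ by compact sets $K_j \supset f(B_f)$. Let $X_j$ be the unique component of $B^n \setminus f\inv(K_j)$ which is not relatively compact in $B^n$, and put $Y_j = f(X_j)$. Over $Y \setminus K_j$ the map $f$ is a covering, so it takes components onto components. By properness, a component is relatively compact exactly when its image is. Hence $f\inv(Y_j) = X_j$, and $Y \setminus Y_j$ is compact.

  Pass to a subsequence so that a simply connected shell $\{r < \abs{x} < 1\}$ lies between $X_{j+1}$ and $X_j$. Then a loop in $Y_{j+1}$ lifts to a loop if and only if it is null-homotopic in $Y_j$. So the covering $X_{j+1} \to Y_{j+1}$ is regular. Restriction identifies the deck groups of these coverings with one group $G$ of order $N(f)$.

  The group $G$ acts on $\varinjlim H^q(X_j) = H^q_\infty(B^n) \cong H^q(\bS^{n-1})$. Since $H^n(Y) = 0$ and $f$ has nonzero degree, \eqref{eq:Infinity} shows that $f^*H^{n-1}_\infty(Y)$ is a nonzero subgroup of $H^{n-1}_\infty(B^n) \cong \Z$. It is fixed by $G$, so the action is trivial. For $\Gamma \subset G$ take the direct limit of the Cartan--Leray spectral sequences of $X_j \to X_j/\Gamma$; see \cite[Chapter VII]{Brown}. As the cohomology of a finite group commutes with direct limits of coefficients, we get
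  \[
    E_2^{a,b} = H^a\bigl(\Gamma; H^b(\bS^{n-1})\bigr) \Longrightarrow \varinjlim H^{a+b}(X_j/\Gamma).
  \]
  Only the rows $b = 0$ and $b = n-1$ are nonzero, and for $\Gamma = G$ this gives (a). The limit vanishes in degrees at least $n$, so the differential between the two rows gives (b).
\end{proof}

We also use the following consequence of Suzuki's classification \cite[Theorem E]{Suzuki}.

\begin{proposition}\label{prop:Suzuki}
  A nontrivial finite perfect group whose abelian subgroups are all cyclic is isomorphic to $\SL_2(\bF_\ell)$ for a prime $\ell \geq 5$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:Degree}]
  As in \cite{KLT}, lift $f$ to a map $\tilde f \colon B^4 \to \tilde Y$ into the universal cover. The lift is a proper branched covering with the same branch set. In particular it is surjective, and so $\pi_1(Y)$ is finite. Since $\tilde f$ has nonzero degree, Poincar\'e duality shows that it is surjective on rational homology. Hence $H_2(\tilde Y)$ is a torsion group, and $H^1(\tilde Y) = H^2(\tilde Y) = 0$.

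  By Lemma \ref{lemma:End}(a), applied to $\tilde f$, we have $H^0_\infty(\tilde Y) = \Z$ and $H^1_\infty(\tilde Y) = 0$. Now \eqref{eq:Infinity} and Poincar\'e duality give
  \[
    H_3(\tilde Y) \cong H^1_c(\tilde Y) = 0, \qquad H_2(\tilde Y) \cong H^2_c(\tilde Y) = 0.
  \]
  So the simply connected noncompact manifold $\tilde Y$ is contractible. A group of prime order has nonzero cohomology in arbitrarily high degrees, and hence cannot act freely on $\tilde Y$. Therefore $\pi_1(Y)$ is trivial and $Y$ is contractible.

  Let $G$ be the group given by Lemma \ref{lemma:End} for $f$. It is nontrivial since $f$ is not a homeomorphism. We have $H^2(Y) = 0$ and $H^3_c(Y) \cong H_1(Y) = 0$, so by \eqref{eq:Infinity}
  \[
    \Hom(G,\mathbb Q/\Z) \cong H^2(G) \cong H^2_\infty(Y) = 0.
  \]
  Thus $G$ is perfect. By Lemma \ref{lemma:End}(b), $G$ contains no product of two cyclic groups of the same prime order, since the cohomology groups of such a product have unbounded orders. Hence its abelian subgroups are cyclic, and $G \cong \SL_2(\bF_\ell)$ for a prime $\ell \geq 5$ by Proposition \ref{prop:Suzuki}.

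  Let $\Gamma = \bF_\ell \rtimes \bF_\ell^\times$ be the subgroup of upper triangular matrices. An element $t \in \bF_\ell^\times$ acts on the additive group $\bF_\ell$ as multiplication by $t^2$, and so on $H^{2j}(\bF_\ell) \cong \Z/\ell$, $j \geq 1$, as multiplication by $t^{\pm 2j}$. The $\ell$-primary part of $H^{2j}(\Gamma)$ is the subgroup of invariants, which is nonzero exactly when $\ell - 1$ divides $2j$. Lemma \ref{lemma:End}(b) with $q = \ell-1$ now shows that $\ell-1$ divides $4$. Thus $\ell = 5$ and $N(f) = \abs{G} = 120$.
\end{proof}

\begin{remark}
  If $n \geq 3$ is odd, Lemma \ref{lemma:End}(b) excludes all subgroups of prime order. The lift $\tilde f$ is then a homeomorphism, and $\pi_1(Y)$ is trivial as above. So in odd dimensions Vuorinen's question has a positive answer for arbitrary manifold targets. For $n = 3$ this was asked in \cite{KLT}.
\end{remark}

\end{document}
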